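\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\check H}
\newcommand{\hH}{\hat H}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\indx}{index}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[First-order elliptic BVPs via Plancherel's theorem]
{General first-order elliptic boundary value problems via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

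\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"ar and Bandara which characterises
the elliptic boundary conditions for a general first-order elliptic operator on
a manifold with compact boundary. We also prove their trace theorem, on which it
rests, and their criterion for higher regularity. The analysis comes down to one
identity, obtained by Fourier transform in the normal variable. We use neither
the $H^\infty$-functional calculus nor the pseudo-differential nature of
spectral or Calder\'on projectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Atiyah, Patodi, and Singer \cite{APS}, boundary conditions for
a first-order elliptic operator $D$ have been described through the spectral
subspaces of an adapted operator $A$ on the boundary. For selfadjoint $A$, the
description of all boundary conditions, and of the elliptic ones as graphs, is
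found in \cite{BBC,BB12} by Ballmann, B\"ar, Br\"uning, and Carron. A criterion
in terms of Fredholm pairs was added in \cite{BS} by Braverman and Shi.

In \cite{BBan}, B\"ar and Bandara removed the assumption of selfadjointness.
They determine the boundary values of the maximal domain (Theorem~2.3 there),
characterise higher regularity (Theorem~2.4), and prove that six descriptions of
elliptic boundary conditions are equivalent (Theorem~2.9). Their argument starts
from the theorem that the spectral projectors $\chi^\pm$ of $A$ are
pseudo-differential \cite{Grubb}. It continues with the $H^\infty$-functional
calculus of $|A|$, quadratic estimates for its semigroup, and a maximal
regularity theorem. The recent guide \cite{Guide} refers to \cite{BBan} for the
proofs. A second approach, valid for operators of any order, is developed in
\cite{BGS} by Bandara, Goffeng, and Saratchandran. It is built on Seeley's
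pseudo-differential construction \cite{Seeley} of the Calder\'on projector of
$D$, which in general differs from $\chi^+$.

Here we prove the three theorems of \cite{BBan} just mentioned, in their full
generality, from the textbook facts listed in Appendix~\ref{Sec:App}. Suppose
that $A$ has no imaginary spectrum. By Plancherel's theorem, $L=\partial_t+A$ has
an inverse $G\colon L^2\to H^1$ on the full cylinder over the boundary. For a
section $u$ on the half cylinder $t\ge0$, with $Lu$ extended by zero, a short
computation gives
\[
\chi^-u(0)=(GLu)(0).
\]
The right hand side is the trace of an $H^1$-section. This explains why the
negative part of a boundary value lies in $H^{1/2}$. The same identity shows that
$\chi^\pm$ are bounded projectors, and it yields the surjectivity of the trace
map and higher regularity. The equivalence theorem is then proved by a single
cycle of three implications. In it, an index count produces the graph, and one
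explicit projector gives both closedness and the adjoint condition.

Several ingredients have a long history. The identity is the construction of
Calder\'on and Seeley \cite{Seeley}, carried out for a translation invariant
operator. Resolvent bounds by adding a variable go back to Agmon \cite{Agmon},
and regularity by Plancherel's theorem to de~Simon \cite{dS}. For abstract
bisectorial operators, equations on the line and spectral projectors on
interpolation spaces are studied in \cite{Mielke,AZ} by Mielke, Arendt, and
Zamboni. The projectors $\chi^\pm$ are compared with Calder\'on projectors in
\cite{BLZ} by Boo\ss-Bavnbek, Lesch, and Zhu. Lemma~\ref{Lem:Dir} is classical.
From \cite{BBC,BB12,BBan} we take the idea of estimating $tu$ to control the
variation of the coefficients, the choice of the spaces in the graph
decomposition, and the use of Peetre's lemma and of interpolation. The
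contribution of this paper is the short route to the theorems.

The paper is organised as follows. Section~\ref{Sec:Setup} contains the
assumptions and the statements. In Section~\ref{Sec:Model}, we prove the identity
and find the boundary values for the model operator. These are carried over to
$D$ in Section~\ref{Sec:Max}. Section~\ref{Sec:BVP} is devoted to elliptic
boundary conditions.

\section{Setup and results}\label{Sec:Setup}

This section fixes the framework, which is that of \cite{BBan}, and states the
theorems. All proofs are postponed to the later sections.

\subsection{Notation}
For a first-order operator $D$, the principal symbol is $\sigma_D(df)=[D,f]$ and
the formal adjoint is $D^\dagger$. The maximal domain $\dom(D_{\max})$ consists
of those $u\in L^2$ for which $Du$, taken distributionally in the interior, lies
in $L^2$. It carries the graph norm. We call $D$ \emph{complete} if the compactly
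supported elements of $\dom(D_{\max})$ are dense in it. Sections in $C^\infty_c$
need not vanish on the boundary, and $H^k_\loc$ means $H^k$ on compact sets,
boundary points included. We write $a\lesssim b$ for $a\le Cb$ with a constant
$C$.

\subsection{The framework and results}
Our standing assumptions are these.
\begin{enumerate}[(S1)]
\item $M$ is a smooth manifold whose boundary $\Sigma$ is compact.
\item $\vec T$ is an inward transversal vector field along $\Sigma$, and $\tau$
is the covector field with $\tau(\vec T)=1$ and $\tau|_{T\Sigma}=0$.
\item $M$ has a smooth measure, and $\Sigma$ has the measure induced by it and
$\vec T$.
\item $D$ is an elliptic differential operator of order one between Hermitian
bundles $E$ and $F$ over $M$.
\item Both $D$ and $D^\dagger$ are complete.
\end{enumerate}
We put $\sigma_0=\sigma_D(\tau)$. A Sobolev space $H^s$ without argument is
$H^s(\Sigma;E)$, with norm $\|\cdot\|_s$. For $V\subset H^0$ we write
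$V^{1/2}=V\cap H^{1/2}$.

\begin{definition}[Adapted operator, admissible cut]
A first-order differential operator $A$ on $E|_\Sigma$ is \emph{adapted} to $D$
if $\sigma_A(\xi)=\sigma_0^{-1}\sigma_D(\xi)$ for $\xi\in T^*\Sigma$, where $\xi$
is extended by $\xi(\vec T)=0$. A number $r\in\R$ is an \emph{admissible cut} if
no point of the spectrum of $A$ has real part $r$. We then put $A_r=A-r$.
\end{definition}

Fix operators $A$ and $\tilde A$ adapted to $D$ and $D^\dagger$. All but
countably many cuts are admissible (Lemma~\ref{Lem:Res}). For such a cut, the
spectral projectors for the right and left half planes are given on $H^1$ by
\begin{equation}\label{Eq:chi}
\chi^\pm(A_r)\phi=\frac12\phi\pm\frac1{2\pi}\lim_{R\to\infty}
\int_{-R}^R(\ii\lambda+A_r)^{-1}\phi\,d\lambda .
\end{equation}
This is the usual sectorial projector. Indeed, \cite{BBan,Grubb} define
$\chi^+(A_r)\phi$ as
$\frac{\ii}{2\pi}\int\zeta^{-1}A_r(A_r-\zeta)^{-1}\phi\,d\zeta$, taken down the
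imaginary axis and passing to the right of $0$. The integrand equals
$\zeta^{-1}\phi+(A_r-\zeta)^{-1}\phi$, which gives \eqref{Eq:chi}.

Proposition~\ref{Prop:Key} will show that $\chi^\pm=\chi^\pm(A_r)$ are
complementary bounded projectors on each $H^s$, with adjoints
$\chi_*^\pm=\chi^\pm(A_r^*)$. Define the Hilbert spaces
\[
\cH(A)=\chi^-H^{1/2}\oplus\chi^+H^{-1/2},\qquad
\hH(A^*)=\chi_*^-H^{-1/2}\oplus\chi_*^+H^{1/2}.
\]
Smooth sections are dense in both. The dual of the range of a projector is the
range of its adjoint. Hence the $L^2$-product extends to a perfect pairing
$\ip{\cdot,\cdot}$ of $\cH(A)$ with $\hH(A^*)$.

\begin{theorem}[Trace theorem]\label{Thm:Trace}
The following statements hold, as do their analogues for $D^\dagger$.
\begin{enumerate}[(i)]
\item $C^\infty_c(M;E)$ is a dense subspace of $\dom(D_{\max})$.
\item Restriction to $\Sigma$ has a unique continuous extension
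$\dom(D_{\max})\to\cH(A)$, and this map is onto. Up to equivalence of norms,
$\cH(A)$ depends neither on $A$ nor on $r$.
\item A section $u\in\dom(D_{\max})$ lies in $H^1_\loc(M;E)$ exactly when
$u|_\Sigma\in H^{1/2}$.
\item The map $\sigma_0^*\colon\cH(\tilde A)\to\hH(A^*)$ is an isomorphism. For
$u\in\dom(D_{\max})$ and $v\in\dom(D^\dagger_{\max})$,
\[
\ip{Du,v}_{L^2(M)}-\ip{u,D^\dagger v}_{L^2(M)}
=-\ip{u|_\Sigma,\sigma_0^*v|_\Sigma}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Higher regularity]\label{Thm:Reg}
Let $k\ge0$ be an integer and $u\in\dom(D_{\max})$. Then
$u\in H^{k+1}_\loc(M;E)$ if and only if $Du\in H^k_\loc(M;F)$ and
$\chi^+(u|_\Sigma)\in H^{k+1/2}$.
\end{theorem}

\begin{definition}[Boundary condition]
A closed subspace $B\subset\cH(A)$ is called a \emph{boundary condition}. It
determines the restriction $D_{B,\max}$ of $D_{\max}$ to the sections with
$u|_\Sigma\in B$. The \emph{adjoint boundary condition}
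$B^*\subset\cH(\tilde A)$ is defined by requiring that $\sigma_0^*B^*$ be the
annihilator of $B$ in $\hH(A^*)$.
\end{definition}

\begin{definition}[Elliptic decomposition]\label{Def:Ell}
An \emph{elliptic decomposition} of a subspace $B\subset H^{1/2}$ with respect to
$r$ consists of splittings $\chi^\pm H^0=V_\pm\oplus W_\pm$ into closed subspaces
and a bounded map $g\colon V_-\to V_+$, subject to the conditions below. Let
$P_\pm$ and $Q_\pm$ be the projectors onto $V_\pm$ and $W_\pm$ that belong to
$H^0=V_-\oplus W_-\oplus V_+\oplus W_+$. Put $V_\pm^*=P_\pm^*H^0$ and
$W_\pm^*=Q_\pm^*H^0$, and let $g^*\colon V_+^*\to V_-^*$ be the adjoint of $g$.
We require:
\begin{enumerate}[(a)]
\item $W_\pm$ and $W_\pm^*$ are finite dimensional subspaces of $H^{1/2}$;
\item $g(V_-^{1/2})\subset V_+^{1/2}$ and
$g^*((V_+^*)^{1/2})\subset(V_-^*)^{1/2}$;
\item $B=W_+\oplus\{v+gv:v\in V_-^{1/2}\}$.
\end{enumerate}
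\end{definition}

Two closed subspaces form a \emph{Fredholm pair} if their intersection has finite
dimension and their sum is closed of finite codimension. The index is the first
number minus the second.

\begin{definition}[Fredholm pair decomposition]\label{Def:FP}
For a subspace $B\subset H^{1/2}$, put
\[
C=\{\psi\in H^{1/2}:\ip{\phi,\psi}=0\text{ for all }\phi\in B\}.
\]
We say that $B$ is \emph{Fredholm pair decomposed} with respect to $r$ if $B$ is
closed in $H^{1/2}$, and $(\chi^+H^{1/2},B)$ and $(\chi_*^-H^{1/2},C)$ are
Fredholm pairs in $H^{1/2}$ whose indices add up to zero.
\end{definition}

\begin{theorem}[Elliptic boundary conditions]\label{Thm:Main}
For a subspace $B\subset H^{1/2}$, these statements are equivalent:
\begin{enumerate}[(i)]
\item $B$ is a boundary condition, $\dom(D_{B,\max})\subset H^1_\loc(M;E)$, and
$\dom(D^\dagger_{B^*,\max})\subset H^1_\loc(M;F)$;
\item $B$ is closed in $\cH(A)$ and $B^*\subset H^{1/2}(\Sigma;F)$;
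\item $B$ has an elliptic decomposition for every admissible cut;
\item $B$ has an elliptic decomposition for some admissible cut;
\item $B$ is Fredholm pair decomposed for every admissible cut;
\item $B$ is Fredholm pair decomposed for some admissible cut.
\end{enumerate}
If they hold, then every elliptic decomposition of $B$ satisfies
\begin{equation}\label{Eq:Adj}
\sigma_0^*B^*=W_-^*\oplus\{w-g^*w:w\in(V_+^*)^{1/2}\}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{BBan}, the closedness of $B$ in (i) is implicit in the notation
$D_{B,\max}$. There it is also part of the notion of elliptic decomposition. We
do not assume it in Definition~\ref{Def:Ell}, as it follows from the proof.
\end{remark}

\section{The model operator}\label{Sec:Model}

In this section, we work on the cylinders $Z=\R\times\Sigma$ and
$Z_+=[0,\infty)\times\Sigma$ with their product structures. Thus
$H^1(Z)=L^2(\R;H^1)\cap H^1(\R;H^0)$, and likewise for $Z_+$. All we use about
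$A$ is that $\partial_t+A$ is elliptic on $Z$. This is true because its symbol is
$\sigma_0^{-1}\sigma_D|_\Sigma$. The property passes to $-A$ and $A^*$, by
reflecting $t$ and taking formal adjoints.

\begin{lemma}\label{Lem:Res}
The spectrum of $A$ is discrete. If $r$ is admissible, then
\begin{equation}\label{Eq:Res}
\|\phi\|_1+|\lambda|\,\|\phi\|_0\lesssim\|(\ii\lambda+A_r)\phi\|_0
\qquad\text{for all }\lambda\in\R,\ \phi\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in\R$ and a nonzero $\theta\in C_c^\infty(\R)$. The elliptic estimate for
$\partial_t+A-r$, applied to $\theta(t)e^{\ii\lambda t}\phi$, gives
\[
\|\phi\|_1+|\lambda|\,\|\phi\|_0\lesssim\|(\ii\lambda+A-r)\phi\|_0+\|\phi\|_0 .
\]
For large $|\lambda|$, the last term is absorbed on the left. The same applies to
$A^*$, so $\ii\lambda+A-r$ is invertible for large $|\lambda|$. Its inverse is
compact, whence the spectrum is discrete. If $r$ is admissible, then
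$(\ii\lambda+A_r)^{-1}$ is uniformly bounded on $H^0$ for $\lambda$ in a compact
interval. So the last term can be dropped for these $\lambda$ too.
\end{proof}

Fix an admissible $r$ and put $L=\partial_t+A_r$. The Fourier transform in $t$
turns $L$ into multiplication by $\ii\lambda+A_r$. By \eqref{Eq:Res} and
Plancherel's theorem, $L\colon H^1(Z)\to L^2(Z)$ has a bounded inverse $G$, which
commutes with $A_r^{-1}$. For $f\in L^2(Z_+)$, we let $Gf$ stand for $G$ applied
to the extension of $f$ by zero.

Since $\frac1{2\pi}\int_{-R}^R(\ii\lambda+1)^{-1}d\lambda\to\frac12$, the
resolvent identity turns \eqref{Eq:chi} into
\begin{equation}\label{Eq:chi-}
\chi^-\phi=\frac1{2\pi}\int_\R
(\ii\lambda+A_r)^{-1}(\ii\lambda+1)^{-1}(A_r-1)\phi\,d\lambda,
\qquad\phi\in H^1.
\end{equation}
By \eqref{Eq:Res}, this integral converges absolutely in $H^0$. In particular,
the limit in \eqref{Eq:chi} exists.

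\begin{proposition}\label{Prop:Key}
For each $s\in\R$, the operators $\chi^\pm$ define complementary bounded
projectors on $H^s$. They commute with $A_r$ and have the adjoints
$\chi^\pm(A_r^*)$, and $\chi^\pm(-A_r)=\chi^\mp$. Moreover,
\begin{equation}\label{Eq:Key}
\chi^-u(0)=(GLu)(0)\qquad\text{for all }u\in H^1(Z_+),
\end{equation}
and every element of $\chi^+H^{1/2}$ is the boundary value of some
$v\in H^1(Z_+)$ with $Lv=0$.
\end{proposition}

\begin{proof}
The map $u\mapsto(GLu)(0)$ is bounded from $H^1(Z_+)$ to $H^{1/2}$. If $u(0)=0$,
then the extension of $u$ by zero lies in $H^1(Z)$ and equals $GLu$, so that
$(GLu)(0)=0$. Therefore $(GLu)(0)=\Pi u(0)$ for a bounded operator $\Pi$ on
$H^{1/2}$.

To compute $\Pi$, take $u=e^{-t}\phi$ with $\phi\in H^1$. The extension by zero
of $Lu=e^{-t}(A_r-1)\phi$ has the Fourier transform
$(\ii\lambda+1)^{-1}(A_r-1)\phi$. By Fourier inversion, $(GLu)(0)$ is the
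integral \eqref{Eq:chi-}. Thus $\Pi$ is a bounded extension of $\chi^-$ to
$H^{1/2}$, and \eqref{Eq:Key} holds.

Given $\phi\in H^{1/2}$, choose $u\in H^1(Z_+)$ with $u(0)=\phi$ and put
$v=u-(GLu)|_{Z_+}$. Then $Lv=0$ and $v(0)=\phi-\chi^-\phi=\chi^+\phi$, which
proves the last claim. Applying \eqref{Eq:Key} to $v$ gives
$\chi^-\chi^+\phi=0$. So $\chi^\pm$ are complementary projectors on $H^{1/2}$.

By \eqref{Eq:chi}, they commute with $A_r^{-1}$. As
$A_r^k\colon H^{k+1/2}\to H^{1/2}$ is an isomorphism for every integer $k$, they
are bounded on each $H^{k+1/2}$. By interpolation, they are bounded on each
$H^s$. The assertions on $A_r^*$ and $-A_r$ follow on substituting $-\lambda$ for
$\lambda$ in \eqref{Eq:chi}.
\end{proof}

Let $\cD=\{u\in L^2(Z_+):Lu\in L^2(Z_+)\}$, with the graph norm. For $u\in\cD$ we
have $\partial_tu\in L^2([0,\infty);H^{-1})$. Hence $u$ is continuous with values
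in $H^{-1}$, and $u(0)$ is defined.

\begin{proposition}\label{Prop:Model}
The map $u\mapsto u(0)$ is a bounded surjection $\cD\to\cH(A)$.
\end{proposition}

\begin{proof}
For $u\in\cD$, put $v=A_r^{-1}u$. Then $v\in L^2([0,\infty);H^1)$ and
$\partial_tv=A_r^{-1}Lu-u\in L^2(Z_+)$. Thus $v\in H^1(Z_+)$ and
\[
\|u(0)\|_{-1/2}\lesssim\|v(0)\|_{1/2}\lesssim\|u\|_{\cD}.
\]
Apply \eqref{Eq:Key} to $v$, and then apply $A_r$ to both sides. This gives
$\chi^-u(0)=(GLu)(0)$, so $\|\chi^-u(0)\|_{1/2}\lesssim\|u\|_\cD$. The map is
therefore bounded.

Its range contains $H^{1/2}$, since $H^1(Z_+)\subset\cD$. If
$\phi\in\chi^+H^{-1/2}$, then Proposition~\ref{Prop:Key} provides
$v\in H^1(Z_+)$ with $Lv=0$ and $v(0)=A_r^{-1}\phi$. The section $A_rv$ lies in
$\cD$ and has the boundary value $\phi$.
\end{proof}

\section{The maximal domain}\label{Sec:Max}

We now show that $D$ and $L$ have the same maximal domain near $\Sigma$, and
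deduce Theorems~\ref{Thm:Trace} and~\ref{Thm:Reg}.

Choose a collar $[0,2)\times\Sigma\subset M$ with $\partial_t=\vec T$ along
$\Sigma$, and identify $E$ over it with the pull-back of $E|_\Sigma$. On the
collar, $L'=\sigma_D(dt)^{-1}D$ is the sum of $\partial_t$ and a smooth family of
first-order operators on $\Sigma$. At $t=0$, this family has the same principal
symbol as $A$. Hence
\begin{equation}\label{Eq:Diff}
L'-L=tR_t+R',
\end{equation}
where $R_t$ is a smooth family of differential operators on $\Sigma$ of order at
most one and $R'$ has order zero.

By a \emph{collar section} we mean an $L^2$-section supported in
$[0,1]\times\Sigma$. It can be regarded as a section on $M$ or on $Z_+$. If $u$
is a collar section with $Lu\in L^2$ or $L'u\in L^2$, then $u$ is continuous with
values in $H^{-1}$, as above, and so $u(0)$ is defined.

\begin{lemma}\label{Lem:Dir}
Let $K$ be $L$ or $L'$, and let $k\ge0$. A collar section $u$ with
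$Ku\in H^k(Z_+)$ and $u(0)\in H^{k+1/2}$ lies in $H^{k+1}(Z_+)$.
\end{lemma}

\begin{proof}
We use induction on $k$. After subtracting a collar section in $H^{k+1}(Z_+)$
with the same boundary value, we may assume $u(0)=0$.

Let $k=0$. Extend $K$ to an elliptic operator on $(-\varepsilon,2)\times\Sigma$,
and extend $u$ by zero. As $u(0)=0$, differentiation in $t$ produces no delta
term. So $Ku\in L^2$ across $\Sigma$, and interior regularity gives
$u\in H^1(Z_+)$.

Let $k\ge1$. By induction, $u\in H^k(Z_+)$. Fix a connection $\nabla$ on
$E|_\Sigma$ and let $X$ be a vector field on $\Sigma$. Since $\nabla_X$ has scalar
principal symbol, $[K,\nabla_X]$ has order at most one. Hence $\nabla_Xu$ is a
collar section with $K\nabla_Xu\in H^{k-1}(Z_+)$ and boundary value zero. By
induction, $\nabla_Xu\in H^k(Z_+)$. As $K-\partial_t$ involves only tangential
derivatives, $\partial_tu=Ku-(K-\partial_t)u$ lies in $H^k(Z_+)$ as well.
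\end{proof}

\begin{lemma}\label{Lem:Same}
For a collar section $u\in H^k(Z_+)$, we have $L'u\in H^k(Z_+)$ if and only if
$Lu\in H^k(Z_+)$. In particular, $\dom(D_{\max})$ and $\cD$ contain the same
collar sections, and the two graph norms are equivalent on them.
\end{lemma}

\begin{proof}
Suppose $Ku\in H^k(Z_+)$, where $K$ is one of the two operators. Then
$K(tu)=tKu+u\in H^k(Z_+)$ and $(tu)(0)=0$. By Lemma~\ref{Lem:Dir},
$tu\in H^{k+1}(Z_+)$. Now \eqref{Eq:Diff} gives
$(L'-L)u=R_t(tu)+R'u\in H^k(Z_+)$.

For $k=0$, we obtain one space of collar sections with two complete norms, each
of which dominates the $L^2$-norm. They are equivalent by the closed graph
theorem.
\end{proof}

Fix a smooth function $\eta(t)$, supported in $[0,1]$ and equal to $1$ near $0$.
By Lemma~\ref{Lem:Same}, multiplication by $\eta$ maps each of $\dom(D_{\max})$
and $\cD$ boundedly into the other. For $u\in\dom(D_{\max})$, we define
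$u|_\Sigma=(\eta u)(0)$. This definition involves neither $A$ nor $r$.

\begin{proof}[Proof of Theorem~\ref{Thm:Reg}]
Necessity follows from the Sobolev trace theorem and the boundedness of $\chi^+$.
For sufficiency, we may assume by induction on $k$ that $u\in H^k_\loc(M;E)$,
which is trivial for $k=0$. Then $w=\eta u$ and $L'w$ lie in $H^k(Z_+)$, and by
Lemma~\ref{Lem:Same} so does $Lw$. Hence $A_r^kw\in\cD$, and
Proposition~\ref{Prop:Model} yields $A_r^k\chi^-w(0)\in H^{1/2}$. That is,
$\chi^-w(0)\in H^{k+1/2}$. Together with the hypothesis on $\chi^+w(0)$, this
gives $w(0)\in H^{k+1/2}$. Now Lemma~\ref{Lem:Dir} shows $w\in H^{k+1}(Z_+)$.
Away from $\Sigma$, interior regularity applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Trace}]
The assumptions are symmetric in $D$ and $D^\dagger$, so it is enough to treat
$D$.

(i) By completeness, we need only approximate a compactly supported
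$u\in\dom(D_{\max})$. It suffices to do so by compactly supported
$H^1$-sections, as these are $H^1$-limits of smooth ones with supports in a fixed
compact set. By interior regularity, $(1-\eta)u$ is already such a section, and
so are the translates $t\mapsto(\eta u)(t+\varepsilon)$ on $Z_+$ for
$\varepsilon>0$. Since $L$ commutes with translations, they converge to $\eta u$
in $\cD$ as $\varepsilon\to0$. By Lemma~\ref{Lem:Same}, they converge in
$\dom(D_{\max})$.

(ii) Proposition~\ref{Prop:Model} and the mapping properties of $\eta$ show that
$u\mapsto u|_\Sigma$ is a bounded surjection onto $\cH(A)$. Uniqueness follows
from (i). The range of this map is independent of $A$ and $r$. By the open
mapping theorem, the norm of $\cH(A)$ is equivalent to the quotient norm.

(iii) This is Theorem~\ref{Thm:Reg} for $k=0$, because
$\chi^-(u|_\Sigma)\in H^{1/2}$ by (ii).

(iv) We have $\sigma_{D^\dagger}(\xi)=-\sigma_D(\xi)^*$ and
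$\sigma_{A^*}(\xi)=-\sigma_A(\xi)^*$. Hence $-(\sigma_0^*)^{-1}A^*\sigma_0^*$ is
adapted to $D^\dagger$. By (ii) for $D^\dagger$, we may compute $\cH(\tilde A)$
with this operator and the cut $-r$. The corresponding projectors are
$(\sigma_0^*)^{-1}\chi_*^\mp\sigma_0^*$, so $\sigma_0^*$ maps $\cH(\tilde A)$
isomorphically onto $\hH(A^*)$. For smooth compactly supported $u$ and $v$, the
formula is integration by parts. Both sides are continuous in the graph norms, so
the general case follows from (i).
\end{proof}

\section{Elliptic boundary conditions}\label{Sec:BVP}

This section contains the proof of Theorem~\ref{Thm:Main}. The equivalence of (i)
and (ii) is immediate from parts (ii) and (iii) of Theorem~\ref{Thm:Trace},
applied to $D$ and to $D^\dagger$. Statement (ii) does not depend on the cut. It
therefore suffices to fix an admissible $r$ and to prove
\[
\text{(ii)}\ \Rightarrow\ \text{Fredholm pair decomposed}\ \Rightarrow\
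\text{elliptic decomposition}\ \Rightarrow\ \text{(ii) and \eqref{Eq:Adj}}.
\]

Let $B'$ be the annihilator of $B$ in $\hH(A^*)$, so that $C=B'\cap H^{1/2}$.
Statement (ii) says that $B$ is closed in $\cH(A)$ and $B'=C$. Consider the maps
\[
\alpha=\chi^-|_B\colon B\to\chi^-H^{1/2},\qquad
\beta=\chi_*^+|_C\colon C\to\chi_*^+H^{1/2}.
\]
We have $\ker\alpha=B\cap\chi^+H^{1/2}$ and
$B+\chi^+H^{1/2}=\ran\alpha\oplus\chi^+H^{1/2}$, and similarly for $\beta$. Thus
$B$ is Fredholm pair decomposed precisely when it is closed in $H^{1/2}$ and
$\alpha$, $\beta$ are Fredholm operators with $\indx\alpha+\indx\beta=0$.

\begin{proof}[Proof that (ii) implies the Fredholm pair decomposition]
The inclusion $H^{1/2}\subset\cH(A)$ is continuous, so $B$ is closed in both
spaces. By the open mapping theorem, their norms are equivalent on $B$, and hence
\[
\|\phi\|_{1/2}\lesssim\|\alpha\phi\|_{1/2}+\|\phi\|_{-1/2},\qquad\phi\in B.
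\]
By Peetre's lemma, $\alpha$ has finite dimensional kernel and closed range. So
does $\beta$, since $C=B'$ is closed in $\hH(A^*)$.

The dual of $\chi^-H^{1/2}$ is $\chi_*^-H^{-1/2}$. An element of this space
annihilates $\chi^-B$ if and only if it annihilates $B$. So the annihilator of
$\ran\alpha$ is $B'\cap\chi_*^-H^{-1/2}=\ker\beta$. Being closed, $B$ is the
annihilator of $B'=C$ in $\cH(A)$. In the same way, then, the annihilator of
$\ran\beta$ is $B\cap\chi^+H^{-1/2}=\ker\alpha$. Thus $\alpha$ and $\beta$ are
Fredholm with opposite indices.
\end{proof}

\begin{proof}[Proof that the Fredholm pair decomposition gives an elliptic one]
Let $\Pi_+$ and $\Pi_-$ be the $L^2$-orthogonal projectors onto the finite
dimensional spaces $\ker\alpha$ and $\ker\beta$. Put
\[
Q_+=\Pi_+\chi^+,\qquad Q_-=\chi^-\Pi_-,\qquad P_\pm=\chi^\pm-Q_\pm .
\]
Since $\chi^+\Pi_+=\Pi_+$ and $\Pi_-\chi^-=\Pi_-$, the operators $Q_\pm$ are
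projectors with $\chi^\pm Q_\pm=Q_\pm=Q_\pm\chi^\pm$. Hence $P_\pm$ and $Q_\pm$
are four mutually annihilating projectors with sum $1$. They and their adjoints
are bounded on $H^{1/2}$. Let $V_\pm$ and $W_\pm$ be their ranges in $H^0$. Then
condition (a) of Definition~\ref{Def:Ell} holds, with $W_+=\ker\alpha$ and
$W_-^*=\ker\beta$.

As $B\perp C$, we have $\Pi_-B=0$ and $\Pi_+C=0$. Thus $Q_-B=0$ and $Q_+^*C=0$,
which means
\[
\ran\alpha\subset V_-^{1/2},\qquad\ran\beta\subset(V_+^*)^{1/2}.
\]
The spaces on the right have the codimensions $\dim W_-=\dim\ker\beta$ and
$\dim W_+^*=\dim\ker\alpha$ in the targets of $\alpha$ and $\beta$. If either
inclusion were strict, $\indx\alpha+\indx\beta$ would be negative. So both are
equalities.

Now $B=W_+\oplus(B\cap\ker Q_+)$, and $\alpha$ maps the second summand
isomorphically onto $V_-^{1/2}$. The inverse has the form $v\mapsto v+gv$ with a
bounded map $g\colon V_-^{1/2}\to V_+^{1/2}$. This gives (c). In the same way,
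\[
C=W_-^*\oplus\{w+hw:w\in(V_+^*)^{1/2}\}
\]
with a bounded map $h\colon(V_+^*)^{1/2}\to(V_-^*)^{1/2}$. From $B\perp C$ and
$V_\pm\perp V_\mp^*$ we get
\[
0=\ip{v+gv,w+hw}=\ip{gv,w}+\ip{v,hw}.
\]
Thus $gP_-$ and $-hP_+^*$ are bounded operators on $H^{1/2}$ which are adjoint
for the $L^2$-product. By duality, $gP_-$ extends boundedly to $H^{-1/2}$, and by
interpolation it is bounded on $H^0$. So $g$ extends to a bounded map
$V_-\to V_+$ with $g^*=-h$ on $(V_+^*)^{1/2}$. This proves (b).
\end{proof}

\begin{proof}[Proof that an elliptic decomposition implies (ii) and \eqref{Eq:Adj}]
Take any elliptic decomposition. Each of $Q_\pm$ is a finite sum of operators
$\ip{\cdot,w^*}w$ with $w\in W_\pm$ and $w^*\in W_\pm^*$. By (a), $Q_\pm$ and
$Q_\pm^*$ therefore extend to bounded maps $H^{-1/2}\to H^{1/2}$. In particular,
$P_\pm=\chi^\pm-Q_\pm$ and $P_\pm^*$ are bounded on $H^{1/2}$. Extend $g$ to
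$H^0$ so that $g=P_+gP_-$. By (b) and the closed graph theorem, $g$ and $g^*$ are
bounded on $H^{1/2}$. Put
\[
J=Q_++P_-+g,\qquad J'=1-J^*=Q_-^*+P_+^*-g^*.
\]
From $g=P_+gP_-$ we get $J^2=J$. So $J$ and $J'$ are projectors on $H^{1/2}$. The
range of $J$ there is $B$, and the range of $J'$ is the right hand side of
\eqref{Eq:Adj}. Writing
\[
J=Q_++(P_-+g)\chi^-,\qquad J'=Q_-^*+(P_+^*-g^*)\chi_*^+,
\]
we see that they extend to bounded maps $J\colon\cH(A)\to H^{1/2}$ and
$J'\colon\hH(A^*)\to H^{1/2}$. By density, the extensions are projectors on
$\cH(A)$ and $\hH(A^*)$ with the same ranges as before, and $1-J'$ is the adjoint
of $J$. Consequently $B=\ran J$ is closed in $\cH(A)$, and
\[
\sigma_0^*B^*=B'=\ker(1-J')=\ran J'\subset H^{1/2}.
\]
This proves (ii) and \eqref{Eq:Adj}, and with them Theorem~\ref{Thm:Main}.
\end{proof}

\appendix
\section{Standard analytic facts}\label{Sec:App}

Besides Plancherel's theorem for Hilbert space valued functions and elementary
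functional analysis, we have used the following. See \cite{LM,Taylor}.

\begin{enumerate}[(A1)]
\item \emph{Interior regularity.} Let $K$ be a first-order elliptic operator on a
manifold without boundary. If $u\in L^2_\loc$ and $Ku\in H^k_\loc$, then
$u\in H^{k+1}_\loc$. For $u$ supported in a fixed compact set,
$\|u\|_{H^1}\lesssim\|Ku\|_{L^2}+\|u\|_{L^2}$. On a closed manifold,
$K\colon H^{s+1}\to H^s$ is Fredholm for every $s$, and it is invertible exactly
when $K$ and $K^\dagger$ are injective on smooth sections.

\item \emph{Traces.} For integers $k\ge0$, restriction
$H^{k+1}(Z_+)\to H^{k+1/2}$ is bounded and has a bounded right inverse. A section
in $H^1(Z_+)$ with trace zero extends by zero to a section in $H^1(Z)$. Smooth
compactly supported sections are dense in $H^1(Z_+)$.

\item \emph{The Sobolev scale on $\Sigma$.} The $L^2$-product extends to a
perfect pairing of $H^s$ with $H^{-s}$. For $a<b$, the inclusion
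$H^b\subset H^a$ is compact with dense range. An operator which is bounded on
$H^a$ and on $H^b$ is bounded on $H^s$ for $a\le s\le b$.

\item \emph{Peetre's lemma.} Let $S$ be a bounded and $S'$ a compact operator
from one Hilbert space into Hilbert spaces, with
$\|x\|\lesssim\|Sx\|+\|S'x\|$ for all $x$. Then $S$ has finite dimensional kernel
and closed range.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of
general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15}
(1962), 119--147.

\bibitem{AZ} W.~Arendt and A.~Zamboni, \emph{Decomposing and twisting bisectorial
operators}, Studia Math. \textbf{197} (2010), 205--227.

\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi, and I.~M.~Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

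\bibitem{BBC} W.~Ballmann, J.~Br\"uning, and G.~Carron, \emph{Regularity and
index theory for Dirac--Schr\"odinger systems with Lipschitz coefficients},
J. Math. Pures Appl. \textbf{89} (2008), 429--476.

\bibitem{BGS} L.~Bandara, M.~Goffeng, and H.~Saratchandran, \emph{Realisations of
elliptic operators on compact manifolds with boundary}, Adv. Math. \textbf{420}
(2023); arXiv:2104.01919.

\bibitem{BB12} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for
elliptic differential operators of first order}, Surveys in Differential
Geometry \textbf{17} (2012), 1--78.

\bibitem{BBan} C.~B\"ar and L.~Bandara, \emph{Boundary value problems for general
first-order elliptic differential operators}, J. Funct. Anal. \textbf{282}
(2022); arXiv:1906.08581.

\bibitem{Guide} C.~B\"ar and L.~Bandara, \emph{A hitchhiker's guide to
first-order elliptic boundary value problems}, arXiv:2510.16919.

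\bibitem{BLZ} B.~Boo\ss-Bavnbek, M.~Lesch, and C.~Zhu, \emph{The Calder\'on
projection: new definition and applications}, J. Geom. Phys. \textbf{59} (2009),
784--826.

\bibitem{BS} M.~Braverman and P.~Shi, \emph{The index of a local boundary value
problem for strongly Callias-type operators}, arXiv:1810.06134.

\bibitem{dS} L.~de~Simon, \emph{Un'applicazione della teoria degli integrali
singolari allo studio delle equazioni differenziali lineari astratte del primo
ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem{Grubb} G.~Grubb, \emph{The sectorial projection defined from
logarithms}, Math. Scand. \textbf{111} (2012), 118--126.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value
problems and applications I}, Springer, 1972.

\bibitem{Mielke} A.~Mielke, \emph{\"Uber maximale $L^p$-Regularit\"at f\"ur
Differentialgleichungen in Banach- und Hilbert-R\"aumen}, Math. Ann.
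\textbf{277} (1987), 121--133.

\bibitem{Seeley} R.~T.~Seeley, \emph{Singular integrals and boundary value
problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial differential equations I: Basic
theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
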